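\documentclass[12pt]{amsart}
\usepackage[shortlabels]{enumitem}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}

\newcommand{\bN}{\mathbf{N}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\fT}{\mathfrak{T}}
\newcommand{\GL}{\mathbf{GL}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\ulambda}{\underline{\smash{\lambda}}}
\renewcommand{\phi}{\varphi}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\hgt}{ht}

\title{The Ryll-Nardzewski theorem for tensor spaces}
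\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A tensor space is a vector space with finitely many multilinear forms. Harman and Snowden asked for a Ryll-Nardzewski theorem for tensor spaces of countable dimension, and Danelon and Snowden conjectured a precise statement. We settle both problems over uncountable algebraically closed fields of characteristic~0. We prove that a suitable form of categoricity, finite dimensionality of the type spaces, and oligomorphy with constructible orbits are equivalent. We show that both implications in the conjecture, as it was stated, are false. For forms of degree at most two, we show that the equivalent conditions hold exactly when the space has finite length under its automorphism group.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The classical Ryll-Nardzewski theorem says that three properties of a countable structure are equivalent: it is $\omega$-categorical; it has finitely many $n$-types for each $n$; its automorphism group is oligomorphic. This paper determines what becomes of the theorem when sets and relations are replaced by vector spaces and multilinear forms.

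\subsection{Background}

Throughout, $k$ is an uncountable algebraically closed field of characteristic~0. For a tuple of partitions $\ulambda=[\lambda_1,\ldots,\lambda_r]$, a \emph{$\ulambda$-space} is a $k$-vector space with a multilinear form of symmetry type $\lambda_i$ for each $i$. Let $V$ be a $\ulambda$-space of dimension $\aleph_0$, and put $G=\Aut(V)$. Harman and Snowden \cite{HS} made two definitions.
\begin{itemize}
\item $G$ is \emph{linear-oligomorphic} if, for each $n$, there is a finite dimensional $E\subset V$ such that $E^n$ meets every $G$-orbit on $V^n$.
\item $V$ is \emph{linearly $\omega$-categorical} if it is isomorphic to every $\ulambda$-space over $k$ of dimension $\aleph_0$ with the same first-order theory. The language $\cL$ used here has a sort for scalars, a sort for vectors, and a constant for each element of $k$.
\end{itemize}
They proved that the universal homogeneous $\ulambda$-space has both properties. They asked whether the two properties are equivalent to each other and to the finite dimensionality of the spaces of $n$-types, leaving the meaning of the last condition open \cite[Remark~5.15]{HS}. Danelon and Snowden conjectured that the first two properties are equivalent \cite[Conjecture~2.16]{DS}, and verified both for universal biquadratic spaces of length two.

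\subsection{The main theorem}

Call a subset of $k^p\times V^n$ \emph{constructible} if it meets each finite dimensional subspace in a constructible set. Call a map constructible if its graph is. Fix a basis of $V$ and a countable algebraically closed subfield $k_0$ containing the values of the forms on that basis. Let $\cL_0\subset\cL$ be the language with constants only for $k_0$, and let $\fT_0$ be the $\cL_0$-theory of $V$.

\begin{maintheorem} \label{thm:A}
The following are equivalent.
\begin{enumerate}[\rm(a)]
\item Up to isomorphism, $\fT_0$ has only one countable model whose scalar field has infinite transcendence degree over $k_0$.
\item For each $n$ there is a definable, constructible map $V^n\to k^N$, with constructible image, whose fibers are the $n$-types.
\item $G$ is linear-oligomorphic, and its orbits on each $V^n$ are constructible.
\item $G$ is linear-oligomorphic, and $V$ is linearly $\omega$-categorical.
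\end{enumerate}
\end{maintheorem}

We call $V$ \emph{tame} if these conditions hold. Conditions (a), (b) and (c) correspond to the three classical conditions. The link between the group and the theory is the following result, which is not a formal consequence of the definitions.

\begin{maintheorem}[Theorem~\ref{thm:constr}] \label{thm:B}
If $G$ is linear-oligomorphic then every definable subset of $k^p\times V^n$ is constructible.
\end{maintheorem}

\subsection{The conjecture}

Neither half of Theorem~\ref{thm:A}(d) can be dropped.

\begin{maintheorem}[Proposition~\ref{prop:fermat} and Theorem~\ref{thm:exotic}] \label{thm:C}
Both implications in \cite[Conjecture~2.16]{DS} fail.
\begin{enumerate}[\rm(a)]
\item The cubic space with form $\sum_{i\ge1}x_i^3$ is linearly $\omega$-categorical, but its automorphism group is not linear-oligomorphic.
\item There is a $[(3),(2,1),(2)]$-space of dimension $\aleph_0$ that is not linearly $\omega$-categorical, but whose automorphism group is linear-oligomorphic.
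\end{enumerate}
\end{maintheorem}

Part (b) is the harder one. The space we construct has an orbit that meets an affine line in exactly $k\setminus\bN$.

\subsection{Forms of degree two}

Trilinear forms are necessary in Theorem~\ref{thm:C}(b).

\begin{maintheorem} \label{thm:D}
Suppose $|\lambda_i|\le2$ for all $i$. Then $V$ is tame if and only if $G$ is linear-oligomorphic, if and only if $V$ has finite length as a representation of $G$.
\end{maintheorem}

In particular, every multi-quadratic space of finite length is linearly $\omega$-categorical and has a linear-oligomorphic automorphism group. This answers a question in \cite[\S1.3]{DS}. That paper treats length one, and universal biquadratic spaces of length two, by classifying them.

\subsection{Relation to other work}

Further linear-oligomorphic groups are constructed in \cite{HS2}, and the invariant theory of such groups is studied in \cite{DS2}. Our treatment of Theorem~\ref{thm:A}(a) follows the pattern of the theory of relative categoricity of Gaifman and Pillay (see \cite[Chapter~12]{Hod}). The counting argument in \S\ref{s:small} is the one behind Dixmier's version of Schur's lemma. In \S\ref{s:exotic} we express infinitely many predicates in a finite language by attaching finite configurations to points; this idea is familiar from Hrushovski's encoding of $\omega$-categorical structures.

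The uncountability of $k$ is used throughout, and we do not treat countable fields.

\subsection{Notation}

We write $e_1,e_2,\ldots$ for the fixed basis of $V$, $u_m$ for the tuple $(e_1,\ldots,e_m)$, and $V_m$ for its span. For a matrix $a$ and a tuple of vectors $x$, we write $a\cdot x$ for the corresponding tuple of linear combinations. Types are $\cL$-types of tuples of vectors unless we say otherwise. Formulas have no vector parameters.

\section{Constructibility} \label{s:constr}

\subsection{Preliminaries}

We will often use the following consequence of the uncountability of $k$, which we call \emph{countable compactness}. A decreasing sequence of non-empty constructible subsets of $k^N$ has non-empty intersection. Equivalently, if a constructible set is the union of an increasing sequence of constructible sets then it equals one of them.

The group $\Aut(k/k_0)$ acts semilinearly on $V$, fixing the basis. It preserves $\cL_0$-definable sets and normalizes $G$. A constructible set that is stable under this group is defined over $k_0$.

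\subsection{Projections}

\begin{proposition} \label{prop:proj}
Suppose $G$ is linear-oligomorphic. If $S\subset k^p\times V^n\times V$ is $G$-stable and constructible, then so is its projection $S'$ to $k^p\times V^n$.
\end{proposition}

\begin{proof}
Enlarging $k_0$, we may assume $S$ is defined over $k_0$. Fix $r$ and put $u=u_r$. Let $\mathbf{A}=k^p\times k^{n\times r}$. For $a\in\mathbf{A}$ and $x\in V^r$, let $a\cdot x\in k^p\times V^n$ be given by the scalars in $a$ together with the linear combinations of $x$ that $a$ specifies. Put
\[
D_l(x)=\{a\in\mathbf{A}\mid (a\cdot x,y)\in S\text{ for some }y\in V_l\},\qquad D(x)=\bigcup_{l} D_l(x).
\]
The set $D_l(x)$ is constructible and defined over $k_0(x)$, and $D(gx)=D(x)$ for $g\in G$. We must show that $D(u)$ is constructible.

By noetherian induction it suffices to prove the following. If $Z\subset\mathbf{A}$ is an irreducible $k_0$-variety in which $D(u)\cap Z$ is dense, then some $D_l(u)\cap Z$ is dense in $Z$.

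Choose $e$ such that $V_e^r$ meets every orbit on $V^r$, and choose $N>re$. Choose $e'$ such that $V_{e'}^{r+N}$ meets every orbit on $V^{r+N}$. Put
\[
T=\{(a_1,\ldots,a_N,x)\in Z^N\times V_{e'}^r\mid a_1,\ldots,a_N\in D_{e'}(x)\},
\]
and let $T'\subset T$ be the subset where $x\in Gu$. Given $a_1,\ldots,a_N\in D(u)\cap Z$, we can move $u$ and $N$ witnesses into $V_{e'}$ by a single element of $G$. So $T'$ has dense image in $Z^N$.

Let $Y$ be a component of the closure of $T'$ that dominates $Z^N$. Since $T'$ is stable under $\Aut(k/k_0)$, the variety $Y$ is defined over $k_0$. Let $(a_1^*,\ldots,a_N^*,x^*)$ be a point of $Y$ that is generic over $k_0$. It lies in $T$, because $T\cap Y$ is dense in $Y$ and $k_0$-constructible. Thus the $a_i^*$ are independent generic points of $Z$, and they lie in $D(x^*)$.

Choose $x^{**}\in Gx^*\cap V_e^r$. The field $k_0(x^{**})$ has transcendence degree less than $N$ over $k_0$, so some $a_i^*$ remains generic in $Z$ over it. This point belongs to $D(x^{**})$, and so $D(x^{**})$ contains a non-empty open subset of $Z$. Since $D(x^{**})=D(x^*)$, countable compactness shows that $D_l(x^*)\cap Z$ is dense in $Z$ for some $l$.

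The last condition is a $k_0$-constructible condition on $x^*$. It therefore holds on a dense open subset of $Y$, and so at some point of $T'$. Hence $D(u)$ contains a non-empty open subset of $Z$. One more use of countable compactness finishes the proof.
\end{proof}

\begin{theorem} \label{thm:constr}
Suppose $G$ is linear-oligomorphic. Every $\cL_0$-definable subset of $k^p\times V^n$ is constructible and defined over $k_0$. Consequently every set definable with parameters is constructible.
\end{theorem}

\begin{proof}
We induct on the formula. Atomic formulas and boolean combinations are clear. Scalar quantifiers are handled by Chevalley's theorem, and vector quantifiers by Proposition~\ref{prop:proj}. A set definable with parameters is a fiber of an $\cL_0$-definable set.
\end{proof}

\section{The Ryll-Nardzewski theorem} \label{s:rn}

\subsection{Principal types}

A space is \emph{atomic} if every tuple of vectors in it has a principal type. Two elementarily equivalent atomic spaces of dimension $\aleph_0$ over the same field are isomorphic \cite[Proposition~5.5]{HS}. The back and forth proof of this can be started at any two tuples of the same type. So in an atomic space the types are the orbits.

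We route the proof of Theorem~\ref{thm:A} through an auxiliary condition. We say that (P) holds if there are $\cL_0$-formulas $\kappa_m(x)$ for $m\ge0$, with $\kappa_m(u_m)$ true, satisfying the following.
\begin{enumerate}[(P1)]
\item For each $\cL_0$-formula $\phi(x,\alpha)$, where $\alpha$ is a tuple of scalar variables, there is a $k_0$-constructible set $D$ such that $\fT_0$ proves
\[
\kappa_m(x)\implies\forall\alpha\,(\phi(x,\alpha)\iff\alpha\in D).
\]
\item For each $n$ there is an $m$ such that $\fT_0$ proves that any $n$ vectors lie in the span of a tuple satisfying $\kappa_m$.
\end{enumerate}

\begin{lemma} \label{lem:P}
Condition {\rm(P)} implies {\rm(a)}, {\rm(b)} and {\rm(d)} of Theorem~\ref{thm:A}.
\end{lemma}

\begin{proof}
Consider models of $\fT_0$ with a given scalar field $K$, in the language with constants for $K$. By (P1) with $m=0$, they are all elementarily equivalent. By (P2), any tuple in such a model has the form $v=a\cdot x$ with $\kappa_m(x)$. By (P1), the formula $\exists x\,(\kappa_m(x)\wedge y=a\cdot x)$ isolates the type of $v$. So these models are atomic, and those of dimension $\aleph_0$ are isomorphic to one another.

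Taking $K$ countable gives (a). Taking $K=k$ shows that $V$ is linearly $\omega$-categorical and that $\kappa_m$ defines $Gu_m$. Now (P2) says that $V_m^n$ meets every orbit on $V^n$, which gives (d).

With this $m$, consider the equivalence relation $a\cdot u_m\in G(a'\cdot u_m)$ on matrices. It is definable with parameters, and so constructible by Theorem~\ref{thm:constr}. Algebraically closed fields eliminate imaginaries \cite[\S3.2]{Mar}, so its classes are the fibers of a constructible map $\bar\pi$ to some $k^N$. Put $\pi(a\cdot x)=\bar\pi(a)$ whenever $\kappa_m(x)$ holds. This map on $V^n$ is well-defined and definable, hence constructible. Its fibers are the types, and it has the same image as $\bar\pi$. This gives (b).
\end{proof}

\begin{lemma} \label{lem:atomicP}
If $G$ is linear-oligomorphic and $V$ is atomic then {\rm(P)} holds.
\end{lemma}

\begin{proof}
Suppose $\theta(x,c)$ isolates the type of $u_m$, where $\theta$ is an $\cL_0$-formula and $c$ is a tuple of scalars. The set $D=\{\alpha\mid\theta(u_m,\alpha)\}$ is $k_0$-constructible by Theorem~\ref{thm:constr}. Let $\kappa_m(x)$ be the formula $\forall\alpha\,(\theta(x,\alpha)\iff\alpha\in D)$. It implies $\theta(x,c)$, so it also isolates the type of $u_m$. Now (P1) follows from Theorem~\ref{thm:constr}, and (P2) from oligomorphy.
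\end{proof}

\subsection{From the group to the theory}

\begin{lemma} \label{lem:c}
Condition {\rm(c)} implies that $V$ is atomic.
\end{lemma}

\begin{proof}
Let $x\in V^n$. We first find $l$ such that the stabilizer of $x$ can move any vector into $V_l$. Choose $m$ such that $V_m^{n+1}$ meets every orbit on $V^{n+1}$. The set $\Omega=\{a\mid a\cdot u_m\in Gx\}$ is constructible. It is the union of the constructible sets
\[
\Omega_l=\{a\mid a\cdot u'=x\text{ for some }u'\in Gu_m\cap V_l^m\},
\]
so $\Omega=\Omega_l$ for some $l$. Given $y\in V$, choose $g\in G$ with $gx=a\cdot u_m$ and $gy\in V_m$. As $a\in\Omega_l$, there is $g'\in G$ with $g'gx=x$ and $g'V_m\subset V_l$. Then $g'g$ fixes $x$ and moves $y$ into $V_l$.

Next, the type of any tuple $z$ is axiomatized by a sequence of $\cL$-formulas $\psi_1,\psi_2,\ldots$, each implying the one before. Indeed, list the $\cL_0$-formulas $\phi_i(-,\alpha)$. Each set $D_i=\{\alpha\mid\phi_i(z,\alpha)\}$ is constructible by Theorem~\ref{thm:constr}. Let $\psi_j$ say that $\phi_i$ cuts out $D_i$ for all $i\le j$.

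Suppose that $x'$ and $x$ have the same type, and let $y'\in V$. Take $\psi_j$ as above for $z=(x',y')$. The sets $\{y\in V_l\mid\psi_j(x,y)\}$ are constructible, and they are non-empty by the first paragraph. So they have a common point $y$, and $(x,y)$ has the same type as $(x',y')$. By back and forth, the types are the orbits.

Finally take $\psi_j$ for $z=x$. The constructible set $Gx\cap V_m^n$ is the intersection of the constructible subsets of $V_m^n$ defined by the $\psi_j$, so it equals one of them. Since $V_m^n$ meets every orbit, that $\psi_j$ defines $Gx$.
\end{proof}

\begin{lemma} \label{lem:d}
If $G$ is linear-oligomorphic then $V$ contains an atomic space that is elementarily equivalent to $V$. In particular, {\rm(d)} implies that $V$ is atomic.
\end{lemma}

\begin{proof}
We claim that every satisfiable formula is satisfied by a tuple of principal type. Let it define $S\subset V^r$, and let $E^r$ meet every orbit on $V^r$, with $E$ finite dimensional. Among the non-empty $\cL$-definable $S'\subset S$, choose one for which the constructible set $S'\cap E^r$ has least dimension, and then the fewest components of that dimension. If $S'$ were a disjoint union of two non-empty definable sets, both would meet $E^r$, and one would contradict our choice. So $S'$ isolates a type, which proves the claim.

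Let $w$ be a tuple of principal type and $\psi(x,y,\alpha)$ an $\cL_0$-formula. The set of $(a,\alpha)$ satisfying $\exists y\,\psi(a\cdot w,y,\alpha)$ is constructible. By countable compactness, there is a tuple $w'$ whose span contains a witness $y$ for every such $(a,\alpha)$. This property of $(w,w')$ is expressed by a formula. Apply the claim to its conjunction with a formula isolating the type of $w$. We find that $w'$ can be chosen so that $(w,w')$ has principal type.

Repeat this, treating each of the countably many formulas $\psi$ infinitely often. We obtain an increasing sequence of tuples of principal type. Their span, together with $k$, is an elementary substructure of $V$ by the Tarski--Vaught test. It is atomic, since if $w$ has principal type then so does $a\cdot w$.
\end{proof}

\subsection{From categoricity to the group}

\begin{lemma} \label{lem:a}
Condition {\rm(a)} implies {\rm(P)}.
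\end{lemma}

\begin{proof}
In this proof types are $\cL_0$-types. Call a countable model of $\fT_0$ \emph{large} if its scalar field has infinite transcendence degree over $k_0$. Let $K\subset k$ be countable, algebraically closed, and of infinite transcendence degree over $k_0$. Let $M$ be the structure with scalars $K$ and vectors $\bigoplus_iKe_i$. Any finite subset of $k$ can be moved into $K$ by an element of $\Aut(k/k_0)$ fixing a given finite subset of $K$. So $M$ is an elementary substructure of $V$, and it is the unique large model.

Every type is realized in a large model, so there are only countably many types. Hence $\fT_0$ has a countable saturated model. This model is large, so $M$ is saturated.

For an $\cL_0$-formula $\phi$, the set $\{\alpha\mid\phi(u_m,\alpha)\}$ in $M$ is stable under $\Aut(K/k_0)$. Membership in it therefore depends only on the type of $\alpha$ in the language of fields over $k_0$. By saturation and compactness, it is a $k_0$-constructible set $D_\phi$. Let $p$ be the type of $u_m$. It contains the formula
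\[
\chi_\phi(x)\colon\quad\forall\alpha\,(\phi(x,\alpha)\iff\alpha\in D_\phi).
\]

Extend $\fT_0$ to $\fT_1$ by adding constants $t_1,t_2,\ldots$ for scalars that are algebraically independent over $k_0$. Every countable model of $\fT_1$ is large, and so realizes $p$. By the omitting types theorem, some formula $\theta(x,t)$ is consistent with $\fT_1$ and implies $p$ modulo $\fT_1$. It is realized in $M$ by a tuple of type $p$ and algebraically independent scalars. Hence $D_\theta$ contains every algebraically independent tuple. It follows that $\kappa_m=\chi_\theta$ isolates $p$, and this gives (P1).

Let $\Sigma_m$ be the definable set of $n$-tuples in $M$ that lie in the span of a tuple satisfying $\kappa_m$. These sets increase with $m$ and cover all $n$-tuples. By saturation one of them contains all $n$-tuples, which is (P2).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
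Each of (a), (c) and (d) implies (P), by Lemmas~\ref{lem:atomicP}--\ref{lem:a}. Condition (P) implies (a), (b) and (d), by Lemma~\ref{lem:P}. It remains to deduce (c) from (b).

Let $\pi$ be the map in (b). Its fibers are definable, so $V$ is atomic. The fibers are therefore the orbits, and these are constructible. The image of $\pi$ is the union of the constructible sets $\pi(V_m^n)$, so it equals one of them. For that $m$, the set $V_m^n$ meets every orbit.
\end{proof}

\section{Forms of degree at most two} \label{s:two}

We now prove Theorem~\ref{thm:D}. A linear-oligomorphic representation has finite length \cite[\S2.3]{DS}. So we assume that all the forms on $V$ are linear or bilinear and that $V$ has finite length, and we verify Theorem~\ref{thm:A}(c).

\subsection{Frames}

Let $\cA$ be the category of $G$-modules that are subquotients of some $V^n$, and let $L_1,\ldots,L_s$ be its simple objects. Since $k$ is uncountable, each $L_i$ has endomorphism ring $k$, and the $\Hom$ spaces of $\cA$ are finite dimensional \cite[\S3.2]{DS}. An abelian category with these finiteness properties, whose objects are the subquotients of the powers of one object, has a projective generator; this is a lemma of Gabber \cite[Proposition~2.14]{Del}. Let $P_i\to L_i$ be a projective cover.

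A \emph{frame} is a family $x=(x_a)$, with $x_a\in P_{i(a)}$, whose images in each $L_i$ are linearly independent. It is \emph{full} if these images form a basis of $L_i$ for every $i$. It is \emph{ample} if they form a basis whenever $L_i$ is finite dimensional. For a full frame and $M\in\cA$, the map
\begin{equation} \label{eq:frame}
\bigoplus_a\Hom_G(P_{i(a)},M)\to M,\qquad(\phi_a)\mapsto\sum_a\phi_a(x_a)
\end{equation}
is bijective. Indeed, this holds for simple $M$, and both sides are exact in $M$.

Let $\cB_{ij}$ be the span of the bilinear forms on $P_i\times P_j$ obtained by pulling back the given bilinear forms, and their transposes, along $G$-maps $P_i\to V$ and $P_j\to V$. It is finite dimensional. The \emph{Gram data} of a frame consists of the values $b(x_a,x_{a'})$ for $b\in\cB_{i(a)i(a')}$, together with the values at $x_a$ of the pull-backs of the given linear forms.

\begin{lemma} \label{lem:gram}
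Let $x$ be a finite frame and suppose $L_i$ is infinite dimensional. Then $x$ can be extended by a vector $y\in P_i$ with arbitrarily prescribed values of $b(x_a,y)$ for $b\in\cB_{i(a)i}$, and of $b(y,y)$ for symmetric $b\in\cB_{ii}$. (The values must be linear in $b$.) Every invariant linear form vanishes on $P_i$.
\end{lemma}

\begin{proof}
The module $P_i$ has no non-zero finite dimensional quotient. So it has no non-zero invariant linear form, and every non-zero member of $\cB_{ii}$ has infinite rank.

By the density theorem and Nakayama's lemma, the tuple $x$ generates the module $\bigoplus_aP_{i(a)}$. Therefore, if $\sum_ab_a(x_a,-)=0$ on $P_i$, then every $b_a$ vanishes. So the linear forms $b(x_a,-)$, with $b$ running over a basis of $\cB_{i(a)i}$ for each $a$, are independent. Choose one more linear form $\eta$, independent of these, that factors through $L_i$ and kills those $x_a$ lying in $P_i$.

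Independent linear forms, together with quadratic forms no non-trivial combination of which has finite rank, take all possible values simultaneously \cite[\S2.2]{DS}. We can thus find $y$ with the prescribed values and with $\eta(y)=1$. The last condition makes $(x,y)$ a frame.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:D}}

Let $x$ and $x'$ be finite ample frames, with the same indexing and the same Gram data. By Lemma~\ref{lem:gram} and back and forth, they extend to full frames with the same Gram data. By \eqref{eq:frame}, the rule $\sum\phi_a(x_a)\mapsto\sum\phi_a(x'_a)$ then defines an element of $G$. Conversely, $G$ preserves frames and their Gram data. So for $\phi_a\in\Hom_G(P_{i(a)},V^n)$, the orbit of $v=\sum\phi_a(x_a)$ is
\begin{equation} \label{eq:orbit}
Gv=\Big\{\sum\phi_a(x'_a)\;\Big|\;x'\text{ is a frame with the same Gram data as }x\Big\}.
\end{equation}

Fix a full frame. Let $\tilde L_i\subset P_i$ be the span of its members in $P_i$, and let $x^0$ be the part of it lying over the finite dimensional $L_i$. By \eqref{eq:frame},
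\[
V^n=\bigoplus_i\tilde L_i\otimes\Hom_G(P_i,V^n).
\]
Let $N$ bound the dimensions of these $\Hom$ spaces. Then every $v\in V^n$ has the form $\sum\phi_a(x_a)$, where $x$ consists of $x^0$ and $N$ vectors in each of the remaining $P_i$.

By Lemma~\ref{lem:gram}, the Gram data of the frames of this shape form a finite dimensional affine space. By countable compactness, all of these data are realized by frames lying in fixed finite dimensional subspaces of the $P_i$. Thus $G$ is linear-oligomorphic, by \eqref{eq:orbit}.

Each $P_i$ is a subquotient of a power of $V$. So \eqref{eq:orbit} exhibits $Gv$ as a projection of a $G$-stable constructible subset of a power of $V$. It is therefore constructible, by repeated use of Proposition~\ref{prop:proj}. \qed

\section{Categorical spaces with few symmetries} \label{s:small}

\begin{proposition} \label{prop:fermat}
Let $V$ have the trilinear form $\omega(u,v,w)=\sum_iu_iv_iw_i$. Then $V$ is linearly $\omega$-categorical, and $G$ is not linear-oligomorphic.
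\end{proposition}

\begin{proof}
Put $e^*=\omega(e,e,-)$. Call $e$ an \emph{atom} if $e^*(e)=1$ and $\omega(e,v,w)=e^*(v)e^*(w)$ for all $v$ and $w$. The atoms of $V$ are the vectors $\zeta e_i$ with $\zeta^3=1$. So $G$ preserves the number of non-zero coordinates of a vector. This number is bounded on any finite dimensional subspace, so $G$ is not linear-oligomorphic, as was noted in \cite[\S1.3]{DS}.

Define the \emph{support} of $v$ to be the set of atoms $e$, up to scalars, with $e^*(v)\ne0$. The following first-order statements hold in $V$.
\begin{enumerate}[(1)]
\item Non-proportional atoms $e$ and $e'$ satisfy $\omega(e,e',-)=0$.
\item Only the zero vector has empty support.
\item For each $v$ there is a $w$ with the same support such that $e\mapsto e^*(w)^3$ is injective on that support.
\item If $t\ne e^*(w)^3$ for all atoms $e$, then there is a vector $w_t$ with $e^*(w_t)=e^*(w)/(e^*(w)^3-t)$ for all atoms $e$.
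\end{enumerate}
Let $V'$ be elementarily equivalent to $V$ and of dimension $\aleph_0$. By (1), non-proportional atoms of $V'$ are linearly independent, so there are countably many atoms.

Suppose some $v\in V'$ has infinite support, and take $w$ as in (3). Then $w_t$ exists for uncountably many $t$. These vectors are linearly independent, since a non-trivial combination of the functions $1/(z-t)$ has finitely many zeros. This is impossible, so all supports are finite. By (1) and (2) the atoms span $V'$, and $V'\cong V$.
\end{proof}

This implication of the conjecture fails in degree two as well.

\begin{proposition}
The space $V$ with the quadratic forms $\omega=\sum_ix_i^2$ and $\omega'=\sum_iix_i^2$ is linearly $\omega$-categorical, and $G$ is not linear-oligomorphic.
\end{proposition}

\begin{proof}
In any space $V'$ elementarily equivalent to $V$ there is a unique operator $T$ with $\omega'(v,w)=\omega(Tv,w)$. For a positive integer $t$, the kernel of $T-t$ is a non-isotropic line complementary to the image. For all other $t$, the operator $T-t$ is bijective.

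The sum $V''$ of the eigenspaces is isomorphic to $V$, and every $T-t$ is bijective on $V'/V''$. So $V'/V''$ is a vector space over $k(T)$. If $V'$ has dimension $\aleph_0$, this forces $V'=V''$. Finally, $G$ preserves each line $ke_i$, so $V$ has infinite length.
\end{proof}

\section{An oligomorphic space that is not categorical} \label{s:exotic}

\begin{theorem} \label{thm:exotic}
There is a $[(3),(2,1),(2)]$-space of dimension $\aleph_0$ whose automorphism group is linear-oligomorphic and has a non-constructible orbit. This space is not linearly $\omega$-categorical.
\end{theorem}

The second sentence follows from the first by Theorem~\ref{thm:A}. We will build a homogeneous space whose vectors carry colors in $\bN\cup\{\infty\}$. Since $k$ is uncountable, extension problems must be solved in algebraic families. Special members of such a family acquire new colored vectors, and if these were allowed to accumulate, oligomorphy would fail. We prevent this by truncating the colors on the special members.

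\subsection{Colorings}

A \emph{coloring} of a non-zero finite dimensional space $W$ is a function $h\colon W\setminus\{0\}\to\bN\cup\{\infty\}$ whose fibers over $\bN$ are constructible. A \emph{constructible family} of colorings is a family $(h_\tau)$, indexed by a constructible set, such that $\{(\tau,w)\mid h_\tau(w)=j\}$ is constructible for each $j\in\bN$. We call $h\wedge c=\min(h,c)$ a \emph{truncation} of $h$. For $t\in k$, put $\hgt(t)=t$ if $t\in\bN$ and $\hgt(t)=\infty$ otherwise. Countable compactness gives:
\begin{enumerate}
\item[$(\dagger)$] If for each $c\in\bN$ some member $h'$ of a constructible family satisfies $h'\wedge c=h\wedge c$, then $h$ is a member of the family.
\end{enumerate}

Say that $h$ is \emph{derived} from $h_0$ if there are $c\in\bN\cup\{\infty\}$ and a proper subspace $W_1\subset W$ such that
\[
h\wedge c=h_0\wedge c\ \text{ on }W,\qquad h\le c\ \text{ outside }W_1.
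\]
Truncations of $h_0$ are derived from $h_0$. The relation is also transitive. Indeed, suppose $h_1$ is derived from $h_0$ via $(c_1,W_1)$ and $h_2$ from $h_1$ via $(c_2,W_2)$. Then $h_2$ is derived from $h_0$ via $(c_2,W_2)$ if $c_2\le c_1$, and via $(c_1,W_1)$ otherwise.

Call a set of colorings of $k^d$ \emph{good} if it is $\GL_d$-stable, closed under truncation, and equal to the set of members of a constructible family. We use bases to apply such a set to any space of dimension $d$.

\begin{lemma} \label{lem:class}
Let $\cH_1,\ldots,\cH_{d-1}$ be good, and let $\cB_d$ be a $\GL_d$-stable constructible family of colorings of $k^d$. Let $\cH_d$ be the set of colorings that are derived from a member of $\cB_d$ and whose restriction to each subspace of dimension $0<d'<d$ lies in $\cH_{d'}$. Then $\cH_d$ is good.
\end{lemma}

\begin{proof}
Clearly $\cH_d$ is $\GL_d$-stable and closed under truncation.

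We claim that $h\in\cH_d$ whenever $h\wedge c\in\cH_d$ for all $c\in\bN$. The condition on subspaces follows from $(\dagger)$. Each $h\wedge c$ is derived from some $h_0\in\cB_d$ via some $(c',W_1)$. If $c'<c$ for some $c$, then $h$ is derived from $h_0$ via the same data. Otherwise $h\in\cB_d$ by $(\dagger)$. This proves the claim.

A member of $\cH_d$ has the form $h_0\wedge\hgt(t)$ outside a proper subspace, with $h_0\in\cB_d$ and $t\in k$. On that subspace it belongs to an earlier $\cH_{d'}$. So $\cH_d$ is contained in a constructible family $(h_\tau)$.

For $c\in\bN$, let $T_c=\{\tau\mid h_\tau\wedge c\in\cH_d\}$. The restriction of $h_\tau\wedge c$ to a subspace lies in $\cH_{d'}$ if and only if it equals $h'\wedge c$ for some $h'\in\cH_{d'}$. Also, if $h_\tau\wedge c$ is derived from $h_0$, then it is derived via some $c'\le c$. These conditions involve only the colors up to $c$, so $T_c$ is constructible by Chevalley's theorem.

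The sets $T_c$ decrease. For $\tau\in T_0$ put $c(\tau)=\sup\{c\mid\tau\in T_c\}$. The colorings $h_\tau\wedge c(\tau)$ form a constructible family. By the claim, its members are exactly those of $\cH_d$.
\end{proof}

\subsection{Amalgamation in families}

A \emph{marked space} is a finite dimensional space $W$ with a quadratic form $f$, a linear space $I_W$ of quadratic forms, and a coloring $h$. Subspaces are marked by restriction, and this defines embeddings. A subspace $U$ is \emph{null} if $I_U=0$. A \emph{$j$-star} at a vector $v\ne0$ is a sequence $y_1,\ldots,y_j$, orthonormal for $f$, such that $v,y_1,\ldots,y_j$ span a null subspace. Necessarily $j\le\dim W$. We call $W$ \emph{legal} if $h(v)\ge j$ whenever there is a $j$-star at $v$.

\begin{lemma} \label{lem:amalg}
Let $X$ be a legal marked space, $A\subsetneq B$ finite dimensional spaces, and $g\ge3$. Suppose we are given the following, varying constructibly with a point $\tau$ of a constructible set $T$:
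\begin{itemize}
\item a legal marked structure $B_\tau$ on $B$;
\item an embedding $\iota_\tau\colon A\to X$, where $A$ is marked as a subspace of $B_\tau$;
\item a linear map $\gamma_\tau\colon I_X\to I_{B_\tau}$ with $\gamma_\tau(q)|_A=\iota_\tau^*q$.
\end{itemize}
Then there are a legal marked space $X'\supset X$, a linear section $s\colon I_X\to I_{X'}$ of the restriction map, and embeddings $j_\tau\colon B_\tau\to X'$ extending $\iota_\tau$, such that:
\begin{enumerate}[\rm(a)]
\item $j_\tau^*s(q)=\gamma_\tau(q)$ for all $q\in I_X$;
\item $j_\tau(B)\cap X=\iota_\tau(A)$, and the images in $X'/X$ of the spaces $j_\tau(B)$, for any $g$ distinct values of $\tau$, are independent;
\item $h=\infty$ outside $X\cup\bigcup_\tau j_\tau(B)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Replace $T$ by the disjoint union of the strata of a suitable stratification. We may then assume that:
\begin{itemize}
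\item $T$ is a closed subvariety of an affine space;
\item $\iota_\tau$, $\gamma_\tau$ and the form $f_\tau$ of $B_\tau$ are regular in $\tau$;
\item $\iota_\tau$ has a left inverse $\rho_\tau$ that is regular in $\tau$;
\item finitely many regular families of forms span the kernel of $I_{B_\tau}\to I_A$ for every $\tau$.
\end{itemize}

Write $B=A\oplus\bar B$. Let $\cP_D$ be the space of functions on $T$ of degree at most $D$, where $D$ is large. Put
\[
X'=X\oplus\Hom(\cP_{2D},\bar B),\qquad j_\tau(a+b)=\iota_\tau(a)+b\cdot\ev_\tau .
\]
Any $g$ evaluation functionals are independent on $\cP_D$, which gives (b). Let $X^\infty\subset X'$ consist of the vectors $x+y$ with $y(\cP_D)=0$, and let $r\colon X^\infty\to X$ be the projection.

\emph{The forms.} Let $q$ be a quadratic form on $X$, and let $q_\tau$ be a regular family of forms on $B$ with $q_\tau|_A=\iota_\tau^*q$. Using $\rho_\tau$, we can write
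\[
q_\tau(a+b)=q(\iota_\tau a)+\sum_\mu p_\mu(\tau)\,m_\mu(\iota_\tau a,b)+\sum_\nu p_\nu(\tau)\,m_\nu(b,b),
\]
where the $m$'s are bilinear and the $p$'s are regular functions on $T$. If $D$ is large enough that the $p$'s lie in $\cP_D$, put
\[
\tilde q(x+y)=q(x)+\sum_\mu m_\mu(x,y(p_\mu))+\sum_\nu m_\nu(y(1),y(p_\nu)).
\]
Then $j_\tau^*\tilde q=q_\tau$ and $\tilde q|_{X^\infty}=r^*q$.

We apply this finitely many times. The pair $(f,f_\tau)$ gives the form $f$ on $X'$. The pairs $(q,\gamma_\tau(q))$, for $q$ in a basis of $I_X$, give $s$. We also apply it with $q=0$ to the families spanning the kernels. Let $I_{X'}$ be spanned by the forms of the last two kinds, together with all quadratic forms that vanish on $X$ and on every $j_\tau(B)$. Then $I_{X'}$ restricts to $I_X$ on $X$ and to $I_{B_\tau}$ on $B_\tau$, and (a) holds.

Color $X$ and the $j_\tau(B)$ as given, and use the color $\infty$ elsewhere. This is well-defined by (b), and is a coloring by Chevalley's theorem. It remains to show that $X'$ is legal.

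\emph{Null vectors.} Suppose $x+y$ spans a null line. If $p_1p_2=p_3p_4$ with all $p_i\in\cP_{2D}$, then
\[
y(p_1)\otimes y(p_2)=y(p_3)\otimes y(p_4),
\]
since these quadratic equations hold on $X$ and on every $j_\tau(B)$. If $y(1)=0$, it follows that $y(p)\otimes y(p)=y(1)\otimes y(p^2)=0$ for $p\in\cP_D$, so $x+y\in X^\infty$.

Suppose instead that $b=y(1)\ne0$. Then $y=b\cdot\epsilon$ for a functional $\epsilon$ with $\epsilon(1)=1$ that is multiplicative in degrees at most $2D$. As $D$ exceeds the degrees of a set of equations for $T$, we have $\epsilon=\ev_\tau$ for some $\tau\in T$. Write $1-\iota_\tau\rho_\tau=\sum_\mu p_\mu(\tau)M_\mu$ with $p_\mu\in\cP_D$. The equation $\sum_\mu M_\mu x\otimes y(p_\mu)=0$ also holds on $X$ and on every $j_{\tau'}(B)$, so it holds for our vector. Hence $x\in\iota_\tau(A)$, and $x+y\in j_\tau(B)$.

\emph{Legality.} Let $U$ be a null subspace. Its image in $X'/X^\infty$ lies in the union of the spaces $\bar B\cdot\ev_\tau$. Any three of these are independent, so the image lies in one of them. Thus either $U\subset X^\infty$, or $U\setminus X^\infty\subset j_\tau(B)$ for a single $\tau$, in which case $U\subset j_\tau(B)$.

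Now consider a $j$-star at $v$. If it lies, together with $v$, in some $j_\tau(B)$, then $h(v)\ge j$ since $B_\tau$ is legal. Otherwise it lies, together with $v$, in $X^\infty$. If $v\notin X$ then $h(v)=\infty$. If $v\in X$ then $r$ carries the star to a $j$-star at $v$ in $X$, and so $h(v)\ge j$.
\end{proof}

\subsection{The construction}

We construct legal marked spaces $X_0\subset X_1\subset\cdots$ and good sets $\cH_1,\cH_2,\ldots$ satisfying:
\begin{enumerate}
\item[$(*_n)$] For $1\le d\le n$, the coloring of every $d$-dimensional subspace of $X_n$ lies in $\cH_d$.
\end{enumerate}
Let $X_0=k^2$, with $f=0$ and $I_{X_0}=0$. Put $v_t=(1,t)$ and $h(v_t)=\hgt(t)$, and give all other vectors the color $\infty$.

Suppose $X_n$ and $\cH_1,\ldots,\cH_n$ are given. We obtain $X_{n+1}$ from Lemma~\ref{lem:amalg}, with $g=n+3$, by performing one of the tasks below. Each task $\mathrm{E}(a,b)$ is performed infinitely often, and each task $\mathrm{R}(d)$ is performed at some stage $n\ge d$.

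\emph{Task $\mathrm{R}(d)$.} Take $A=0$ and $\gamma_\tau=0$. Take the family of all legal marked structures on $k^d$ with coloring in $\cH_d$. Legality involves only the colors up to $d$, so this family is constructible.

\emph{Task $\mathrm{E}(a,b)$, for $0\le a<b$.} Take $A=k^a\subset B=k^b$. Consider triples $\tau=(\iota_0,\iota,\gamma)$, where
\begin{itemize}
\item $\iota_0\colon B\to X_n$ and $\iota\colon A\to X_n$ are linear injections that induce the same $f$ and the same $I_A$ on $A$;
\item $\gamma\colon I_{X_n}\to\iota_0^*I_{X_n}$ is a linear map with $\gamma(q)|_A=\iota^*q$.
\end{itemize}
Put
\[
c(\tau)=\sup\{c\in\bN\mid(h\circ\iota)\wedge c=(h\circ\iota_0)\wedge c\text{ on }A\}.
\]
The conditions $c(\tau)\ge c$ are constructible. Let $T$ be the set where $c(\tau)\ge b$. Give $B_\tau$ the forms induced by $\iota_0$. Color it by $h\circ\iota$ on $A$, and by $(h\circ\iota_0)\wedge c(\tau)$ outside $A$. This coloring agrees with $h\circ\iota_0$ after truncation at $b$, so $B_\tau$ is legal. We use the embedding $\iota_\tau=\iota$ and the map $\gamma_\tau=\gamma$.

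Having built $X_{n+1}$, put $d=n+1$. Let $\cB_d$ be a $\GL_d$-stable constructible family containing
\begin{itemize}
\item the colorings of all $d$-dimensional subspaces of $X_d$, and
\item all colorings that equal $\infty$ outside a union of $d+1$ proper subspaces and belong to the earlier sets $\cH_{d'}$ on those subspaces.
\end{itemize}
Such a family exists because the earlier sets are good. Define $\cH_d$ by Lemma~\ref{lem:class}.

\begin{lemma}
Condition $(*_{n+1})$ holds.
\end{lemma}

\begin{proof}
Let $W\subset X_{n+1}$ have dimension $d\le n+1$. By induction on $d$, it suffices to show that the coloring of $W$ is derived from a member of $\cB_d$. This is clear if $d=n+1$. It follows from $(*_n)$ if $d\le n$ and $W\subset X_n$. So assume $d\le n$ and $W\not\subset X_n$.

Suppose $W\subset j_\tau(B)$. For a task $\mathrm{R}(d')$, the coloring of $B_\tau$ lies in $\cH_{d'}$, so that of $W$ lies in $\cH_d$. For a task $\mathrm{E}(a,b)$, identify $W$ with a subspace of $B$. Its coloring is derived from that of $\iota_0(W)\subset X_n$, via $(c(\tau),W\cap A)$. We conclude by $(*_n)$ and transitivity.

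Otherwise, by Lemma~\ref{lem:amalg}(b), at most $d$ of the spaces $j_\tau(B)$ meet $W\setminus X_n$. So $h=\infty$ on $W$ outside $d+1$ proper subspaces, and the coloring lies in $\cB_d$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:exotic}}

Let $X=\bigcup_nX_n$. Let $\Xi$ be the direct limit of the spaces $I_{X_n}$ along the sections $s$. It is a space of quadratic forms on $X$, and it restricts onto $I_W$ for each finite dimensional $W\subset X$.

The constant coloring $\infty$ lies in every $\cH_d$. So any marked space with this coloring embeds in $X$, by the tasks $\mathrm{R}(d)$. In particular, $X$ and $\Xi$ have dimension $\aleph_0$.

Put $V=X\oplus\Xi$. Identifying quadratic forms with symmetric bilinear forms, define
\[
f(x_1+\xi_1,x_2+\xi_2)=f(x_1,x_2),\qquad\beta(x_1+\xi_1,x_2+\xi_2,x_3+\xi_3)=\xi_3(x_1,x_2).
\]
The form $\beta$ is a functional on $\Sym^2V\otimes V$, so $V$ is a $[(3),(2,1),(2)]$-space.

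\emph{Homogeneity.} Let $\iota\colon A\to A'$ be an isomorphism of finite dimensional marked subspaces of $X$. Let $\theta\colon\Theta\to\Theta'$ be an isomorphism of finite dimensional subspaces of $\Xi$ with $\iota^*\theta(\xi)=\xi|_A$. We claim that $\iota\oplus\theta$ extends to an element of $G$. By back and forth, it suffices to enlarge $\Theta$ and $A$.

We can enlarge $\Theta$ because $\Xi\to I_{A'}$ is surjective with infinite dimensional kernel. Now let $A\subsetneq B\subset X$, with $B$ finite dimensional. Choose a stage $n$ with task $\mathrm{E}(\dim A,\dim B)$ such that $B,A'\subset X_n$ and $\Theta'\subset I_{X_n}$. Put $\gamma(\theta(\xi))=\xi|_B$ for $\xi\in\Theta$. As $I_B\to I_A$ is surjective, this extends to a map $\gamma\colon I_{X_n}\to I_B$ with $\gamma(q)|_A=\iota^*q$. Take $\iota_0$ to be the inclusion of $B$. Then $c(\tau)=\infty$, so $B_\tau=B$ as marked spaces, and $j_\tau$ is the required extension of $\iota$.

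\emph{Oligomorphy.} Fix $d$. Choose $n$ beyond the stages of the tasks $\mathrm{R}(1),\ldots,\mathrm{R}(d)$, and choose $n'$ with $\dim I_{X_{n'}}\ge\dim I_{X_n}+d$. Any $d$ vectors of $V$ lie in some $W\oplus\Theta$, where $W\subset X$ and $\Theta\subset\Xi$ have dimension at most $d$.

The marked space $W$ is legal, and its coloring lies in $\cH_{\dim W}$ if $W\ne0$. So there is an embedding $\iota\colon W\to X_n$. The restriction map $I_{X_{n'}}\to I_{\iota(W)}$ is surjective, with kernel of dimension at least $d$. So there is an injection $\theta\colon\Theta\to I_{X_{n'}}$ compatible with $\iota$. By homogeneity, an element of $G$ moves $W\oplus\Theta$ into $X_n\oplus I_{X_{n'}}$. Thus $G$ is linear-oligomorphic.

\emph{The orbit.} Let $\sigma_j(v)$ be the formula asserting that there are vectors $y_1,\ldots,y_j$, orthonormal for $f$, such that $\beta(u,u',-)=0$ for all $u,u'\in\{v,y_1,\ldots,y_j\}$. For non-zero $v\in X$, it says that there is a $j$-star at $v$.

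For $t\notin\bN$, the line $kv_t$ is null, has $f=0$, and has constant color $\infty$. By homogeneity, these $v_t$ lie in one orbit $O$. The null space $k^{j+1}$, with $f=\sum_{i=1}^jy_i^2$ and constant color $\infty$, embeds in $X$. Homogeneity then shows that the vectors in $O$ satisfy every $\sigma_j$.

On the other hand, for $j\in\bN$ the vector $v_j$ has color $j$. By legality it does not satisfy $\sigma_{j+1}$. Hence
\[
\{t\in k\mid v_t\in O\}=k\setminus\bN,
\]
which is not constructible. \qed

\end{document}
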